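\documentclass[10pt,leqno]{article}
\usepackage[a4paper,hscale=0.72,vscale=0.82]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{nntheorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
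\newcommand{\fn}{\mathfrak n}
\newcommand{\ii}{\mathfrak i}
\newcommand{\gau}{\mathfrak{gau}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Gau}{Gau}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\begin{document}
\title{\textbf{Symmetry Groups of Principal Bundles as Lie Groups\\ over Arbitrary Bases}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the finite-dimensional Lie groups $K$ with the following property: for every principal $K$-bundle $\cP$ over a connected manifold $M$, compact or not, the full gauge group $\Gau(\cP)$ is a Lie group whose Lie algebra is the full gauge algebra. This holds if and only if every simple quotient of the Lie algebra of $K$ is compact or isomorphic to $\mathfrak{sl}_2(\R)$. We also integrate the extension of the Lie algebra of all vector fields on $M$ by the gauge algebra to an extension of Lie groups of bundle automorphisms. This works over every base, for all finite-dimensional, Hilbert and nuclear Fr\'echet structure groups. An example shows that one cannot in general use all bundle automorphisms.
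\end{abstract}

\begin{center}\textbf{\large Introduction}\end{center}

Let $\cP=(K,\pi\colon P\to M)$ be a smooth principal bundle whose structure group is a locally convex Lie group with Lie algebra $\fk$. For compact $M$, and under a condition on charts called property SUB, Wockel \cite{Wo} proved two theorems. First, the gauge group $\Gau(\cP)$ is a Lie group modelled on $\gau(\cP)=C^\infty(P,\fk)^K$. Second, if $M$ is closed, the automorphism group $\Aut(\cP)$ is a Lie group extension of an open subgroup of $\Diff(M)$ by $\Gau(\cP)$. See also \cite{SW} for a treatment by means of Lie groupoids. The purpose of this paper is to find out what remains true when compactness of $M$ is dropped and the Lie algebras are kept.

The usual approach to a non-compact base changes the Lie algebras. It models the groups on compactly supported sections. This was done for finite-dimensional $K$ by Abbati, Cirelli, Mani\`a and Michor \cite{ACMM}, and under a variant of property SUB by Sch\"utt \cite{Sch}; see also \cite[Theorem 11.4.1]{GN}. For the full Lie algebra, the closest result known to us concerns trivial bundles. Neeb and Wagemann \cite{NW} showed, for connected $M$ and connected regular $K$, that $C^\infty(M,K)$ is a Lie group with Lie algebra $C^\infty(M,\fk)$ in three cases: if the universal cover of $K$ is diffeomorphic to a locally convex space, if $\dim M=1$, or if $M$ is the product of $\R^k$ and a compact manifold.

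Neeb \cite[Problem 1.6 (2), (3)]{Ne} then asked for a connected $M$ and a finite-dimensional $K$ for which no such structure exists, and named $K=\SU_2$ as the first candidate. He also asked which restrictions on the bundle are needed for gauge groups. Our first theorem supplies the example and shows that $\SU_2$ never gives one. For compact $K$ no restriction on the base or the bundle is needed.

We say that a Lie group of transformations \emph{integrates} a Lie algebra of vector fields if it acts smoothly and the derived action is a topological isomorphism onto that algebra. Spaces of vector fields carry the compact-open $C^\infty$-topology. Throughout, $\Sigma$ is a connected orientable surface of infinite genus.

\begin{nntheorem}[The full gauge group over an arbitrary base]
For a finite-dimensional Lie group $K$ the following are equivalent.
\begin{enumerate}
\item[\textup{a)}] Every simple quotient of $\fk$ is compact or isomorphic to $\mathfrak{sl}_2(\R)$.
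\item[\textup{b)}] For every principal $K$-bundle $\cP$ over every connected manifold, $\Gau(\cP)$ has a Lie group structure which integrates $\gau(\cP)$. In particular, it is modelled on $C^\infty(P,\fk)^K$.
\item[\textup{c)}] $C^\infty(\Sigma,K)$ has a Lie group structure compatible with evaluations in the sense of \cite{NW,Ne}.
\end{enumerate}
\end{nntheorem}

Thus $C^\infty(\Sigma,\SU_2)$ is a Lie group with the expected Lie algebra, while $C^\infty(\Sigma,\SL_2(\C))$ and $C^\infty(\Sigma,\SL_3(\R))$ are not, whatever topology one tries.

The theorem is proved in the first section. The construction rests on a non-linear chart for the space of sections of a vector bundle which vanish at infinity. In this chart the tangent space consists of \emph{all} sections. The obstruction comes from conjugation. Conjugating by unbounded maps forces all unipotent maps into the identity component, and these produce arbitrarily small essential spheres.

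The second section treats bundle automorphisms. We write $\aut(\cP)$ for the algebra of $K$-invariant vector fields on $P$, $\cV(M)$ for the algebra of all vector fields on $M$, and $Q\colon\Aut(\cP)\to\Diff(M)$ for the natural homomorphism. A Fr\'echet space is \emph{hilbertizable} if its topology is defined by Hilbert seminorms. Finite-dimensional spaces, Hilbert spaces and nuclear Fr\'echet spaces are examples.

\begin{nntheorem}[Integration of the extension $\aut(\cP)$]
Let $\cP$ be a principal $K$-bundle over a connected manifold $M$. If $M$ is not compact, assume that $\fk$ is a hilbertizable Fr\'echet space. Then there is a subgroup $\Aut_w(\cP)\subseteq\Aut(\cP)$, containing all automorphisms with compact support in $M$, and an extension of Lie groups
\[
\Gau(\cP)\cap\Aut_w(\cP)\hookrightarrow\Aut_w(\cP)\xrightarrow{\;Q\;}Q(\Aut_w(\cP))
\]
whose terms integrate $\gau(\cP)$, $\aut(\cP)$ and $\cV(M)$.

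The passage to a subgroup cannot be avoided: for $M=\Sigma\times\bS^3$, no Lie group structure on $\Diff(M)$ integrates $\cV(M)$.
\end{nntheorem}

For compact $M$ we have $\Aut_w(\cP)=\Aut(\cP)$ and recover the extension of \cite{Wo}. Neither property SUB nor regularity of $K$ is used.

Over a non-compact base, the topologies of our groups are in general finer than the compact-open $C^\infty$-topology, and the groups need not have an exponential function. Both features are forced (Remark \ref{rem:forced}). Lie groups on complete spaces without an exponential function were recently constructed by Han and Saluta \cite{HS}.

Several ingredients have classical models. Groups of maps which decay at infinity are well known as Lie groups with a Lie algebra of decaying maps \cite{Wa}; what differs here is the smooth structure. The topological prototype of Proposition \ref{prop:model} is the Anderson--Kadec theorem, and its proof uses Pe\l czy\'nski's decomposition method (see \cite{BP} for both). The commutator arguments are the standard ones from simplicity proofs \cite{Ba}.

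\section{A Lie group structure on the full gauge group}

Base manifolds $M$ are connected, second countable, without boundary and of dimension $n\ge1$. The term $C^\infty$-topology always means the compact-open one. We use the language of smooth spaces and plots from Definition \ref{def:smooth}; between such spaces, $\cong$ denotes an isomorphism of smooth spaces. For a Fr\'echet space $Y$, let $s(Y)$ be the space of rapidly decreasing sequences in $Y$.

We begin with the spaces in which our charts will take their values.

\begin{definition}\label{def:weight}
Let $M$ be non-compact, and let $\cE\to M$ be a vector bundle whose fibre $Y$ is a hilbertizable Fr\'echet space. Fix a locally finite cover $(U_j)_{j\in\N}$ of multiplicity at most $n+1$ by relatively compact coordinate domains over which $\cE$ is trivialised. Regard each $U_j$ as an open subset of the torus $\T^n$, and choose $\lambda_j\in C_c^\infty(U_j)$ with $\sum\lambda_j^2=1$. With $V:=C^\infty(\T^n,Y)$ we obtain continuous linear maps
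\[
\iota\colon\Gamma(\cE)\to V^\N,\quad \xi\mapsto(\lambda_j\xi)_j,\qquad
\varrho\colon V^\N\to\Gamma(\cE),\quad x\mapsto\sum_j\lambda_jx_j,
\]
and $\varrho\iota=\id$.

Let $r\in\{0,1\}$, and let $q_{k,j}$ $(k,j\in\N)$ be continuous Hilbert seminorms on $Y$ with $q_{k+1,j}\ge4q_{k,j}$. Put
\[
\|f\|_{k,j}:=\max_{|\alpha|\le r}\,\sup_{\T^n}q_{k,j}(\partial^\alpha f),\qquad
X:=\{x\in V^\N:\lim_{j}\|x_j\|_{k,j}=0\text{ for all }k\}.
\]
The product topology together with the seminorms $\|x\|_k:=\sup_j\|x_j\|_{k,j}$ makes $X$ a Fr\'echet space. We call $w=(q_{k,j})$ a \emph{weight of order $r$} if $\iota\varrho$ restricts to a continuous operator on $X$. In this case we set
\[
\Gamma_w(\cE):=\iota^{-1}(X),
\]
with the topology induced from $X$.

We regard $X$ and $\Gamma_w(\cE)$ as smooth spaces in the following way. \emph{A plot is a map which is continuous for the topology just defined and smooth as a map into $V^\N$, respectively $\Gamma(\cE)$.} No decay is required of the derivatives of a plot.
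\end{definition}

\begin{example}\label{ex:c0}
Let $\cE$ be Euclidean of finite rank. Use orthonormal trivialisations, and let $r=0$ and $q_{k,j}=4^k|\cdot|$. We have
\[
\sup|(\iota\varrho x)_j|\le(n+1)\max\{\sup|x_i|:U_i\cap U_j\neq\emptyset\},
\]
and each $U_i$ meets only finitely many $U_j$. So this is a weight. The space $\Gamma_w(\cE)$ consists of the smooth sections vanishing at infinity, and its topology is generated by the $C^\infty$-topology and the supremum norm. We denote this smooth space by $\Gamma_0(\cE)$. For compact $M$ we put $\Gamma_0(\cE):=\Gamma(\cE)$.
\end{example}

\begin{lemma}\label{lem:budget}
In the setting of Definition \ref{def:weight} we have $X\times\R^\N\cong V^\N\times\R^\N$.
\end{lemma}

\begin{proof}
We first construct smooth functions $g_{k,j}\colon V\to[0,\infty)$, non-decreasing along rays from $0$, such that
\begin{equation}\label{eq:g}
g_{k,j}(f)=0\ \text{ if }\|f\|_{k,j}\le1,\qquad g_{k,j}(f)\ge j\ \text{ if }\|f\|_{k,j}\ge2 .
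\end{equation}
Write $q=q_{k,j}$. Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. By the Sobolev inequality there is a continuous non-negative quadratic form $B$ on $V$ such that $B(f)^{1/2}$ bounds the $q$-Lipschitz constants of all $\partial^\alpha f$ with $|\alpha|\le r$. Set
\[
g_{k,j}(f):=c\,(1+B(f))^n\sum_{|\alpha|\le r}\int_{\T^n}\chi\big(q(\partial^\alpha f)^2\big).
\]
If $\|f\|_{k,j}\ge2$, then one of the integrands equals $1$ on a ball of radius $\frac12(1+B(f))^{-1}$. Hence \eqref{eq:g} holds if the constant $c$ is large enough.

The sum $b_k(x):=\sum_{j\ge k}g_{k,j}(x_j)$ is locally finite on $X$, so $b_k\colon X\to\R$ is a morphism. Therefore
\[
Z:=\{(x,T)\in X\times(0,\infty)^\N:T_k>b_k(x)\text{ for all }k\}\cong X\times\R^\N .
\]
For $k\le j$ put $R_{k,j}:=T_k-\sum_{i=k}^jg_{k,i}(x_i)$, and put $R_{k,k-1}:=T_k$. These numbers are positive on $Z$. Define a morphism
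\[
\Theta\colon Z\to V^\N\times(0,\infty)^\N,\qquad\Theta(x,T):=(y,T),\quad
y_j:=\Big(1+\sum_{k\le j}\frac1{R_{k,j}}\Big)x_j .
\]
We show that $\Theta$ is an isomorphism.

Let $(y,T)$ be given. Suppose that $x_1,\dots,x_{j-1}$ have been found, with $R_{k,j-1}>0$ for all $k\le j$. Then $x_j$ must be $ty_j$, where $t$ solves
\[
t\Big(1+\sum_{k\le j}\frac1{R_{k,j-1}-g_{k,j}(ty_j)}\Big)=1
\]
and all denominators are positive. The $t\ge0$ with positive denominators form an interval $[0,t_*)$, where $t_*\le\infty$. On this interval the left-hand side starts at $0$, has derivative at least $1$, and tends to $\infty$. So there is exactly one solution. By the implicit function theorem (Remark \ref{rem:calculus}), $x_j$ is a smooth function of $y_1,\dots,y_j,T_1,\dots,T_j$.

The resulting sequence satisfies $g_{l,j}(x_j)<T_l$ for $j\ge l$. By \eqref{eq:g},
\begin{equation}\label{eq:tail}
\|x_j\|_{k,j}\le 4^{k-l}\|x_j\|_{l,j}\le2\cdot4^{k-l}\qquad\text{for }l\ge k\text{ and }j\ge\max(l,T_l).
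\end{equation}
Thus $x\in X$. Each $b_k(x)$ is then a finite sum, so $T_k-b_k(x)=R_{k,j}>0$ for large $j$. Hence $(x,T)\in Z$, and $\Theta$ is bijective.

The estimate \eqref{eq:tail} is locally uniform in $T$, and each $x_j$ is continuous in $(y,T)$. So $(y,T)\mapsto x$ is continuous into $X$. Its components are smooth, so it is a plot. Therefore $\Theta^{-1}$ is a morphism.
\end{proof}

\begin{proposition}\label{prop:model}
For every weight $w$, the smooth space $\Gamma_w(\cE)$ is isomorphic to the Fr\'echet space $W:=s(Y)^\N$. For the resulting manifold structure, the inclusion into $\Gamma(\cE)$ is smooth and induces a topological isomorphism $T_0\Gamma_w(\cE)\to\Gamma(\cE)$.
\end{proposition}

\begin{proof}
We may assume $Y\ne0$. Write $\Gamma_w=\Gamma_w(\cE)$, and note that $W\cong W^\N$.

\emph{Step 1: $\Gamma_w\times W\cong W$.} Fourier series give $V\cong s(Y)$, so $V^\N\cong W$. Since $\R^\N$ is a complemented subspace of $W$, Lemmas \ref{lem:swindle} and \ref{lem:budget} give $X\times\R^\N\cong W$. The projection $\iota\varrho$ is a morphism of $X$, so $X\cong\Gamma_w\times(X\cap\ker\varrho)$. Now apply Lemma \ref{lem:swindle} again.

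\emph{Step 2: $\Gamma_w\times W\cong\Gamma_w$.} In $\R^n$, the balls with centres $p_i=(1/i,0,\dots,0)$ and radii $r_i=1/(10i^2)$ are disjoint and lie in $\{x_1>0\}$. Let $\phi$ be a smooth function supported in the unit ball and equal to $x_1^2/2$ near $0$. For $\tau>1$ and $u\in s(Y)$ put
\[
A(\tau,u)(x):=\sum_i(r_i/\tau)^2\,\phi\big(\tau(x-p_i)/r_i\big)\,u_i .
\]
Each derivative in $(\tau,x)$ of the coefficient of $u_i$ grows at most polynomially in $i$, locally uniformly in $\tau$. So $A$ is a smooth map into $C^\infty(\R^n,Y)$. The function $A(\tau,u)$ is supported in a fixed compact set, vanishes on $\{x_1\le0\}$, and satisfies $\partial_1^2A(\tau,u)(p_i)=u_i$. For each seminorm $q$, its derivatives of order at most $1$ are bounded by $\mathrm{const}\cdot\tau^{-1}\sup_iq(u_i)$.

Let $\mathfrak E$ be Seeley's extension operator (Remark \ref{rem:calculus}). For $\xi\in C^\infty(\R^n,Y)$ put $f(t):=\partial_1^2\xi(t,0,\dots,0)$ and
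\[
\delta_0(\xi):=\Big(\big(f-\mathfrak E(f|_{(-\infty,0]})\big)(1/i)\Big)_{i\in\N}.
\]
The function $f-\mathfrak E(f|_{(-\infty,0]})$ is flat at $0$. By Taylor's formula, $\delta_0$ is therefore a continuous linear map into $s(Y)$. Moreover $\delta_0(A(\tau,u))=u$.

Since $M$ is not compact, it contains a locally finite sequence of disjoint, relatively compact coordinate domains $O_l\cong\R^n$ over which $\cE$ is trivial. Applying $\delta_0$ in each $O_l$ gives a continuous linear map $\delta\colon\Gamma(\cE)\to W$. Let $a_l(u)$ be the section supported in $O_l$ which is given there by
\[
A\Big(c_l\big(1+\textstyle\sum_iq_l(u_i)^2\big),u\Big).
\]
Only finitely many $U_j$ meet $O_l$, and $r\le1$. So we can choose the Hilbert seminorm $q_l$ and the constant $c_l>1$ such that $\|\iota a_l(u)\|_l\le1$ for all $u$. Then $\|\iota a_l(u)\|_k\le4^{k-l}$ for $l\ge k$.

For $u=(u^l)_l\in W$, the series $a(u):=\sum_la_l(u^l)$ thus converges in $\Gamma_w$, uniformly in $u$. It is also locally finite on $M$. Hence $a\colon W\to\Gamma_w$ is a plot, and $\delta a=\id$. The map $\xi\mapsto(\xi-a(\delta\xi),\delta\xi)$ is an isomorphism $\Gamma_w\cong(\Gamma_w\cap\ker\delta)\times W$. Lemma \ref{lem:swindle} completes this step. Together with Step 1 we get $\Gamma_w\cong W$.

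\emph{Step 3: the tangent space.} The inclusion into $\Gamma(\cE)$ is a morphism, hence smooth. By the open mapping theorem it suffices to show that its differential at $0$ is bijective.

Let $\xi\in\Gamma(\cE)$. Choose smooth functions $\beta_j\colon\R\to\R$ with $\beta_j(t)=t$ near $0$ and $\sup|\beta_j|\cdot\|(\iota\xi)_j\|_{j,j}\le1$. Then $t\mapsto(\beta_j(t)(\iota\xi)_j)_j$ is a plot of $X$. Its image under $\varrho$ is a plot of $\Gamma_w$ through $0$ whose derivative in $\Gamma(\cE)$ is $\xi$. This proves surjectivity.

For injectivity consider the morphism
\[
\kappa\colon\Gamma_w\to V^\N\times(0,\infty)^\N,\qquad\kappa(\xi):=\Theta\big(\iota\xi,(1+b_k(\iota\xi))_k\big).
\]
It has the smooth left inverse $\varrho\circ\mathrm{pr}_1\circ\Theta^{-1}$, so $T_0\kappa$ is injective. The sums $b_k$ are locally finite. Hence each component of $\kappa$ agrees, near $0\in\Gamma_w$, with a smooth map defined on an open subset of $\Gamma(\cE)$. A tangent vector which is mapped to $0\in\Gamma(\cE)$ thus lies in the kernel of $T_0\kappa$, and so it is zero.
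\end{proof}

From now on we identify $\Gau(\cP)$ with the group of sections of $P\times_KK$, where $K$ acts on itself by conjugation. Likewise $\gau(\cP)$ is the space of sections of $\Ad(\cP)=P\times_K\fk$.

\begin{proposition}\label{prop:positive}
Let $K$ be finite-dimensional, and suppose that every simple quotient of $\fk$ is compact or isomorphic to $\mathfrak{sl}_2(\R)$. Then, for every principal $K$-bundle $\cP$ over $M$, the group $\Gau(\cP)$ has a Lie group structure which integrates $\gau(\cP)$.
\end{proposition}

\begin{proof}
Let $H$ be the simply connected Lie group with Lie algebra $\fk$. By Levi's theorem, $H=R\rtimes(\widetilde{\SL}_2(\R)^m\times C)$ with $R$ solvable and $C$ compact semisimple. The subgroup $N:=R\rtimes\widetilde{\SL}_2(\R)^m$ is closed, characteristic, and diffeomorphic to its Lie algebra $\fn$. The Killing form gives a bi-invariant metric $d$ on $C=H/N$, and $d$ is invariant under all automorphisms of $C$.

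The group $K$ acts by automorphisms on $H$, $N$ and $C$. So $d$ is defined on the fibres of $P\times_KC$. For a section $\gamma$ of $P\times_KH$, let $\bar\gamma$ be its image in $P\times_KC$. Put
\[
\widetilde G:=\{\gamma\in\Gamma(P\times_KH):d(\bar\gamma,1)\text{ vanishes at infinity}\}.
\]
Give $\widetilde G$ the topology generated by the $C^\infty$-topology and the pseudometric $\sup_Md(\bar\gamma,\bar\gamma')$. This is a group topology, because $d$ is bi-invariant. Call a continuous map $Z\to\widetilde G$ a plot if the associated map $Z\times M\to P\times_KH$ is smooth. Then the group operations are morphisms.

Choose a complement $\cE$ of $P\times_K\fn$ in $\Ad(\cP)$. It is isomorphic to $P\times_K(\fk/\fn)$, so the Killing form makes it Euclidean. Lemma \ref{lem:tube} gives a fibre-preserving diffeomorphism $\psi\colon P\times_K\fn\to P\times_KN$. Let $\varepsilon>0$ be smaller than the injectivity radius of $C$. Then
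\[
(u,v)\mapsto\psi(u)\exp(v),\qquad u\in P\times_K\fn,\quad v\in\cE,\quad|v|<\varepsilon,
\]
is a fibre-preserving diffeomorphism onto $\{h:d(\bar h,1)<\varepsilon\}$. Its vertical derivative along the zero section is the identity. The exponential function of $C$ is bi-Lipschitz on the $\varepsilon$-ball. Passing to sections, we therefore get an isomorphism from an open zero neighbourhood in
\[
\Gamma(P\times_K\fn)\times\Gamma_0(\cE)
\]
onto an open identity neighbourhood in $\widetilde G$. By Proposition \ref{prop:model} and Example \ref{ex:c0}, $\widetilde G$ is a Lie group. It acts smoothly on $P$, and the derived action identifies its Lie algebra with $\Gamma(P\times_K\fn)\times\Gamma(\cE)=\gau(\cP)$.

The kernel of $\widetilde G\to\Gau(\cP)$ consists of sections of the covering $P\times_K\ker(H\to K)$. As $M$ is connected, such a section is determined by one value. So the kernel is discrete, and the image of $\widetilde G$ is a Lie group locally isomorphic to $\widetilde G$.

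Every element of $\Gau(\cP)$ acts on $P\times_KH$ by fibrewise automorphisms, and these preserve $d$. It thus acts on $\widetilde G$ by a Lie group automorphism, which lifts conjugation. Hence the image of $\widetilde G$ is normal in $\Gau(\cP)$, and all conjugations are smooth on it. Declaring this image open gives the required Lie group structure.
\end{proof}

We turn to the obstruction. Choose a locally finite sequence of open annuli $A_j\cong\bS^1\times\R$ in $\Sigma$, one in each of infinitely many handles, with disjoint compact closures. For each $j$ choose an embedded loop $\ell_j$ which meets the band $\bS^1\times[-1,1]\subseteq A_j$ exactly in $\{1\}\times[-1,1]$.

Let $\cD$ be the Fr\'echet space of smooth functions on $\R$ supported in $[-1,1]$. For $J\subseteq\N$ and $f\in\cD^J$, define $\hat f\in C^\infty(\Sigma)$ by $\hat f(\theta,t)=f_j(t)$ on $A_j$ for $j\in J$, and by $\hat f=0$ elsewhere.

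\begin{lemma}\label{lem:spheres}
Let a connected finite-dimensional Lie group $S$ act smoothly on a manifold $L$, and suppose that an orbit map $S\to L$, $s\mapsto s\cdot y_0$, is non-zero on $\pi_3$. Let $e_1,\dots,e_d$ be a basis of the Lie algebra of $S$. Let $G$ be a Lie group, modelled on a separable Fr\'echet space, which acts faithfully and continuously on $\Sigma\times L$. Then there is no infinite $J\subseteq\N$ such that the identity component $G_0$ contains all the transformations
\[
\epsilon_i(f)\colon(m,y)\mapsto\big(m,\exp(\hat f(m)e_i)\cdot y\big),\qquad f\in\cD^J,\quad1\le i\le d.
\]
\end{lemma}

\begin{proof}
Suppose that $J$ is such a set. The group $G_0$ is metrizable, separable and locally completely metrizable, so it is Polish. The homomorphisms $\epsilon_i\colon\cD^J\to G_0$ have closed graphs, because the action is faithful and continuous. A homomorphism of Polish groups with closed graph is continuous \cite[9.10 and 14.12]{Ke}.

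Choose a smooth map $\gamma\colon\R^2\times\R\to S$, equal to $1$ outside $(-1,1)^3$, such that $\gamma\cdot y_0$ represents a non-zero element of $\pi_3(L,y_0)$. On $[-1,1]^2\times\R$, the maps $\gamma(z+(2s,0),t)$, $s\in[0,1]$, form a homotopy from $\gamma$ to $1$. Subdividing it, we write $\gamma$ there as a finite product of maps which are uniformly close to $1$ and equal to $1$ for $|t|\ge1$. Canonical coordinates of the second kind then give
\[
\gamma(z,t)=\prod_{a=1}^b\exp\big(f_a(z)(t)\,e_{i_a}\big)
\]
with continuous maps $f_a\colon[-1,1]^2\to\cD$.

For $j\in J$, let $f_a^j(z)\in\cD^J$ have entry $f_a(z)$ at $j$ and $0$ elsewhere. The maps
\[
\gamma_j\colon[-1,1]^2\to G_0,\qquad\gamma_j(z):=\prod_{a=1}^b\epsilon_{i_a}\big(f^j_a(z)\big),
\]
are continuous. They equal $1$ on the boundary of the square, since the action is faithful. As $j\to\infty$ we have $f^j_a\to0$ uniformly, and therefore $\gamma_j\to1$ uniformly. For large $j$, the map $\gamma_j$ thus takes values in a convex chart, and so it is null-homotopic relative to the boundary.

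Apply $\gamma_j(z)$ to the loop $(\ell_j,y_0)$ and project to $L$. This gives a sphere in the free loop space $\Lambda L$, and it is trivial in $\pi_2(\Lambda L)$. By construction it is the image of the non-zero class $[\gamma\cdot y_0]\in\pi_3(L)=\pi_2(\Omega L)$. But $\pi_2(\Omega L)\to\pi_2(\Lambda L)$ is injective, since the fibration $\Lambda L\to L$ has a section. This is a contradiction.
\end{proof}

Following \cite{NW,Ne}, a Lie group structure on $C^\infty(\Sigma,K)$ is \emph{compatible with evaluations} if its Lie algebra is $C^\infty(\Sigma,\fk)$ and each point evaluation is smooth, with differential the corresponding point evaluation of $C^\infty(\Sigma,\fk)$.

\begin{proposition}\label{prop:negative}
Let $K$ be finite-dimensional, and suppose that $\fk$ has a simple quotient $\fk/\fm$ which is neither compact nor isomorphic to $\mathfrak{sl}_2(\R)$. Then $G=C^\infty(\Sigma,K)$ has no Lie group structure compatible with evaluations.
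\end{proposition}

\begin{proof}
Suppose that it has one. Let $\varphi$ be a chart of $G$ with convex range in $C^\infty(\Sigma,\fk)$, such that $\varphi(1)=0$ and $d\varphi(1)=\id$.

\emph{Step 1: the evaluation map $G\times\Sigma\to K$ is smooth.} The curve $t\mapsto\varphi^{-1}(tv)$ has a logarithmic derivative $\eta(v,t)\in C^\infty(\Sigma,\fk)$ which is smooth in $(v,t)$. By compatibility, $t\mapsto\varphi^{-1}(tv)(m)$ has logarithmic derivative $\eta(v,t)(m)$, and this is smooth in $(v,t,m)$. Since $K$ is regular, $\varphi^{-1}(v)(m)$ is smooth in $(v,m)$. The claim follows by translation. In particular, $G$ acts faithfully and continuously on $\Sigma\times K$, and elements of $G_0$ take values in $K_0$.

\emph{Step 2: there is an $x\in G_0$ such that $x(m)$ acts non-trivially on $\fk/\fm$ for every $m\in\Sigma$.} The elements of $K_0$ which act trivially form a closed subgroup $K'$ of codimension $\dim\fk/\fm\ge3$. For compact $C\subseteq\Sigma$, the set of $x\in G_0$ with $x(C)\cap K'=\emptyset$ is open by Step 1.

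This set is also dense. Given $x\in G_0$, regard $v\in\fk$ as a constant function. The map $(v,m)\mapsto x(m)\varphi^{-1}(v)(m)$ is a submersion near $\{0\}\times C$. There, the preimage of $K'$ has dimension at most $\dim\fk+2-3$, so its projection to $\fk$ has measure zero. This gives density. Baire's theorem, applied to an exhaustion of $\Sigma$, now provides $x$.

\emph{Step 3: unipotent maps lie in $G_0$.} Let $\ii$ be minimal among the ideals of $\fk$ not contained in $\fm$, and let $I\subseteq K_0$ be the corresponding integral subgroup. The map $\ii\to\fk/\fm$ is onto. By Levi's theorem, some subalgebra $\fs\subseteq\ii$ maps isomorphically onto $\fk/\fm$. Let $e,h\in\fs$ satisfy $[h,e]=e$. We claim that $\exp(fe)\in G_0$ for every $f\in C^\infty(\Sigma)$.

Fix $m_0\in\Sigma$. The span of $\Ad(K_0)(1-\Ad x(m_0))\ii$ is an ideal of $\fk$ contained in $\ii$. By Step 2 it is not contained in $\fm$, so it equals $\ii$. With $p=\dim\ii$, there are thus $k_i\in K_0$ and $v_i\in\ii$ such that the vectors $\Ad(k_i)(1-\Ad x(m_0))v_i$, $1\le i\le p$, form a basis of $\ii$. Writing $[a,b]=aba^{-1}b^{-1}$, consider the smooth map
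\[
\Phi\colon\Sigma\times\R^p\to I,\qquad\Phi(m,t):=\prod_{i=1}^pk_i\,[\exp(t_iv_i),x(m)]\,k_i^{-1}.
\]
We have $\Phi(m,0)=1$, and the derivative in $t$ is invertible at $(m_0,0)$. So there are a neighbourhood $U$ of $m_0$, an $\varepsilon>0$, and a smooth map $t(m,\tau)$ with $t(m,0)=0$ such that
\begin{equation}\label{eq:local}
\exp(\tau e)=\Phi\big(m,t(m,\tau)\big)\qquad\text{for }m\in U,\ |\tau|<\varepsilon .
\end{equation}

Refine the cover by these neighbourhoods to a locally finite cover by relatively compact open sets which consists of three families of pairwise disjoint sets. The map $f\mapsto\exp(fe)$ is a homomorphism. By a partition of unity we may therefore assume that $f=\sum_af_a$, where the $f_a$ have compact supports in the members $U_a$ of one family. Each $U_a$ has its own data $k_i,v_i,t,\varepsilon$.

Conjugation by $\exp(uh)$, with $u\in C^\infty(\Sigma)$, multiplies $f$ by the positive function $\exp(u)$. Since $G_0$ is normal, we may assume that $|f|<\varepsilon$ on each $U_a$. Let $w_i\in G$ be $\exp(t_i(m,f(m))v_i)$ on each $U_a$ and $1$ elsewhere. Since $K_0$ is connected, there are $\kappa_i\in G$ which are equal to $k_i$ on each $\supp f_a$. By \eqref{eq:local},
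\[
\exp(fe)=\prod_{i=1}^p\kappa_i\,[w_i,x]\,\kappa_i^{-1},
\]
and the right-hand side lies in the normal subgroup $G_0$.

\emph{Step 4: the contradiction.} Since $\fs$ is not compact, it has a restricted root vector. Its conjugates span an ideal, hence all of $\fs$. So $\fs$ has a basis of elements $e$ to which Step 3 applies.

Let $S$ be the simply connected group with Lie algebra $\fs$. The only non-compact simple Lie algebra whose adjoint group has an abelian maximal compact subgroup is $\mathfrak{sl}_2(\R)$. Hence $\pi_3(S)\ne0$. The composition of $S\to K_0$ with the map onto the adjoint group of $\fk/\fm$ is a covering, so $\pi_3(S)\to\pi_3(K)$ is injective. Now Step 3 contradicts Lemma \ref{lem:spheres} for the action of $S$ on $L=K$ by left multiplication.
\end{proof}

Together, the two propositions give our first theorem.

\begin{theorem}[The full gauge group over an arbitrary base]\label{thm:gauge}
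For a finite-dimensional Lie group $K$ the following are equivalent.
\begin{enumerate}
\item[\textup{a)}] Every simple quotient of $\fk$ is compact or isomorphic to $\mathfrak{sl}_2(\R)$.
\item[\textup{b)}] For every principal $K$-bundle $\cP$ over every connected manifold, $\Gau(\cP)$ has a Lie group structure which integrates $\gau(\cP)$.
\item[\textup{c)}] $C^\infty(\Sigma,K)$ has a Lie group structure compatible with evaluations.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:positive} shows that a) implies b). The trivial bundle over $\Sigma$ shows that b) implies c). By Proposition \ref{prop:negative}, c) implies a).
\end{proof}

\begin{remark}\label{rem:forced}
Let $K$ be finite-dimensional with $\pi_3(K)\ne0$, for example $K=\SU_2$. A Lie group structure on $C^\infty(\Sigma,K)$ compatible with evaluations cannot have an exponential function, and its topology cannot be the $C^\infty$-topology. In either case all maps $\exp(fe)$ with $f\in C^\infty(\Sigma)$ and $e\in\fk$ would lie in the identity component. By Step 1 above, this contradicts Lemma \ref{lem:spheres} with $S=K_0$ and $L=K$. In particular, the assertion of \cite{Wo} that $\Gau(\cP)$ inherits local exponentiality from $K$ does not extend to this setting.
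\end{remark}

\section{Groups of bundle automorphisms over an arbitrary base}

In this section $K$ is a locally convex Lie group. Let $\cG=(P\times P)/K$ be the manifold of $K$-equivariant maps $P_x\to P_y$, regarded as a bundle over $M$ by means of $x$. A bundle automorphism is the same as a section of $\cG$ for which the induced map $x\mapsto y$ is a diffeomorphism. The $C^\infty$-topology on sections makes $\Aut(\cP)$ a topological group.

Let $\cJ\subseteq J^1\cG$ be the open set of $1$-jets for which the derivative of $x\mapsto y$ is invertible. By the chain rule, $\cJ$ is a topological groupoid over $M$ under composition.

\begin{remark}\label{rem:chart}
We need a fibrewise chart of $\cG$ which is adapted to $Q$. Let $\psi$ be the map from Lemma \ref{lem:tube} for the bundle $P\times_KK$, whose fibre over $x$ is the group of equivariant maps $P_x\to P_x$.

Near the diagonal of $M\times M$ there is a smooth family of equivariant maps $\tau(x,y)\colon P_x\to P_y$ with $\tau(x,x)=\id$. Over a trivialising set this is clear. Families $\tau_1,\tau_2$ over two open sets are patched by
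\[
\tau_1(x,y)\circ\psi\Big(\lambda(x)\,\psi^{-1}\big(\tau_1(x,y)^{-1}\tau_2(x,y)\big)\Big),
\]
where $\lambda$ is a cut-off function as in the proof of Lemma \ref{lem:tube}. Finitely many such steps suffice.

Fix a Riemannian metric on $M$, and put $\cE:=TM\oplus\Ad(\cP)$. The formula
\[
\Psi(v,\eta):=\tau(x,\Exp_xv)\circ\psi(\eta),\qquad(v,\eta)\in\cE_x,
\]
defines a fibre-preserving diffeomorphism from a neighbourhood of the zero section of $\cE$ onto a neighbourhood of the unit section of $\cG$. Its vertical derivative identifies $\Gamma(\cE)=\cV(M)\times\gau(\cP)$ with $\aut(\cP)$.

We use $\Psi$ to identify a neighbourhood $\Omega_0$ of the zero section in $J^1\cE$ with a neighbourhood of the units in $\cJ$. The group $\Diff(M)$ is open in $C^\infty(M,M)$ for the Whitney $C^1$-topology \cite[Chapter 2]{Hi}. So we may assume that $\Psi\circ\xi\in\Aut(\cP)$ whenever $j^1\xi(M)\subseteq\Omega_0$.
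\end{remark}

In the next two lemmas, $M$ is non-compact and $\fk$ is a hilbertizable Fr\'echet space. We apply Definition \ref{def:weight} with $r=1$ and $Y=\R^n\times\fk$. The trivialisations are to respect the two summands of $\cE$, and these summands are to be orthogonal for each $q_{k,j}$. Put
\[
\Omega_k:=\big\{j^1\xi(m):q_{k,j}\big(\partial^\alpha(\lambda_j\xi)(m)\big)<1\text{ for }|\alpha|\le1\text{ and all $j$ with }m\in U_j\big\}.
\]
By local finiteness, $\Omega_k$ is an open neighbourhood of the zero section of $J^1\cE$.

\begin{lemma}\label{lem:weight}
There is a weight $w$ of order $1$ such that $\Omega_1\subseteq\Omega_0$ and, in the groupoid $\cJ$,
\begin{equation}\label{eq:roots}
\Omega_{k+1}\Omega_{k+1}\subseteq\Omega_k,\qquad\Omega_{k+1}^{-1}\subseteq\Omega_k\qquad\text{for all }k\ge1.
\end{equation}
\end{lemma}

\begin{proof}
The compact sets $\{\lambda_j^2\ge1/(n+1)\}$ cover $M$. On the $j$-th of them, the $1$-jet of $\lambda_j\xi$ controls that of $\xi$. By taking the $q_{k,j}$ large, we can therefore make $\Omega_k$ lie in any given neighbourhood of the zero section.

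Let $\Omega$ be an open neighbourhood of the units of $\cJ$. Choose a locally finite cover of $M$ by compact sets $C_i$, and open sets $O_i\subseteq\cJ$ which contain the units over $C_i$ and satisfy $O_iO_i\cup O_i^{-1}\subseteq\Omega$. Let $\Omega'$ be the set of jets which lie in $O_i$ whenever their source or their target lies in $C_i$. This is an open neighbourhood of the units, and $\Omega'\Omega'\cup\Omega'^{-1}\subseteq\Omega$.

We can thus choose the $q_{k,j}$ by induction on $k$ such that $\Omega_1\subseteq\Omega_0$, that \eqref{eq:roots} holds, and that $q_{k+1,j}\ge4q_{k,j}$. The transition maps of $\cE$ and their derivatives are equicontinuous over compact sets, and each $U_i$ meets only finitely many $U_j$. So in each step we can also arrange that
\[
\|(\iota\varrho x)_j\|_{k,j}\le\max\{\|x_i\|_{k+1,i}:U_i\cap U_j\ne\emptyset\}\qquad\text{for all $j$ and all }x\in V^\N .
\]
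Then $\iota\varrho$ restricts to a continuous operator on $X$.
\end{proof}

Call a set of sections of $\cE$, or of bundle automorphisms, \emph{tight} if for each $k$ there is a compact subset of $M$ outside which all its members have their $1$-jets in $\Omega_k$. Since $q_{k+1,j}\ge4q_{k,j}$, a section $\xi$ lies in $\Gamma_w(\cE)$ if and only if $\{\xi\}$ is tight. For the same reason, $\Gamma_w(\cE)$ has the following property:
\begin{equation}\label{eq:conv}
\text{a sequence converges if and only if it is tight and converges in the $C^\infty$-topology.}
\end{equation}
Define
\[
\Aut_w(\cP):=\{F\in\Aut(\cP):\{F\}\text{ is tight}\},\qquad
\cU_k:=\{F\in\Aut_w(\cP):j^1F(M)\subseteq\Omega_k\}.
\]
By \eqref{eq:roots}, $\Aut_w(\cP)$ is a group. It contains all compactly supported automorphisms.

\begin{lemma}\label{lem:topology}
The sets $\cU_k\cap O$, where $O$ runs through the identity neighbourhoods of the $C^\infty$-topology, form a basis of identity neighbourhoods for a group topology on $\Aut_w(\cP)$. The set $\cU_1$ is open, and $\xi\mapsto\Psi\circ\xi$ is a homeomorphism from $\{\xi\in\Gamma_w(\cE):\|\iota\xi\|_1<1\}$ onto $\cU_1$.
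\end{lemma}

\begin{proof}
The conditions on products and inverses follow from \eqref{eq:roots}. For conjugation, fix $F\in\Aut_w(\cP)$ and $k$. Choose a compact $C\subseteq M$ outside which $j^1F$ and $j^1(F^{-1})$ lie in $\Omega_{k+2}$, and let $C'$ be a compact neighbourhood of $C$. Let $F'\in\cU_{k+2}$ be so close to the identity in the $C^\infty$-topology that $Q(F')^{-1}(C)\subseteq C'$. Outside the compact set $C\cup Q(F)(C')$, the $1$-jet of $FF'F^{-1}$ then lies in $\Omega_{k+2}^3\subseteq\Omega_k$. On this compact set it lies in $\Omega_k$ once $F'$ is close enough to the identity in the $C^\infty$-topology. So we have a group topology. It is Hausdorff and first countable.

This topology also satisfies \eqref{eq:conv}. Suppose that $F_i\to F$. For large $i$ we have $F_iF^{-1}\in\cU_{k+1}$, so $j^1F_i$ lies in $\Omega_k$ wherever $j^1F$ lies in $\Omega_{k+1}$. Hence the sequence is tight. Conversely, let $(F_i)$ be tight and $C^\infty$-convergent to $F\in\Aut_w(\cP)$. Then $j^1(F_iF^{-1})$ lies in $\Omega_k$ outside a compact set which does not depend on $i$. For large $i$ it lies in $\Omega_k$ on this compact set as well. So $F_i\to F$.

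The map $\xi\mapsto\Psi\circ\xi$ is a bijection between the two sets in the statement. It preserves tightness and $C^\infty$-convergence in both directions. So it is a homeomorphism by \eqref{eq:conv}, which also shows that $\cU_1$ is open.
\end{proof}

\begin{theorem}[Integration of the extension $\aut(\cP)$]\label{thm:aut}
Let $\cP$ be a principal $K$-bundle over $M$. If $M$ is compact, put $\Aut_w(\cP):=\Aut(\cP)$. Otherwise assume that $\fk$ is a hilbertizable Fr\'echet space, and let $w$ be as in Lemma \ref{lem:weight}. Then there is an extension of Lie groups
\[
\Gau(\cP)\cap\Aut_w(\cP)\hookrightarrow\Aut_w(\cP)\xrightarrow{\;Q\;}Q(\Aut_w(\cP))
\]
whose terms integrate $\gau(\cP)$, $\aut(\cP)$ and $\cV(M)$.
\end{theorem}

\begin{proof}
Let $M$ be non-compact. Call a map $Z\to\Aut_w(\cP)$ a plot if it is continuous and the associated map $Z\times P\to P$ is smooth. By Lemma \ref{lem:topology} and Remark \ref{rem:calculus}, the group operations are morphisms. By the exponential law, the homeomorphism of Lemma \ref{lem:topology} is an isomorphism of smooth spaces. Proposition \ref{prop:model} now shows that $\Aut_w(\cP)$ is a Lie group. Its identity map is a plot, so it acts smoothly on $P$. By Proposition \ref{prop:model} and Remark \ref{rem:chart}, the derived action is a topological isomorphism onto $\Gamma(\cE)=\aut(\cP)$.

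The weight restricts to weights on the two summands of $\cE$, and
\[
\Gamma_w(\cE)=\Gamma_w(TM)\times\Gamma_w(\Ad(\cP)).
\]
In the chart, gauge transformations correspond to the pairs $(0,\eta)$. So $\Gau(\cP)\cap\Aut_w(\cP)$ is a Lie group which integrates $\gau(\cP)$.

Let $\Omega_k'\subseteq J^1TM$ be the sets defined by the weight on $TM$. Then $\Omega_k$ projects onto $\Omega_k'$ and contains $\Omega'_k\times\{0\}$. Hence the $\Omega_k'$ also satisfy \eqref{eq:roots}. The construction for the trivial structure group therefore gives a Lie group $\Diff_w(M)$ which integrates $\cV(M)$.

The homomorphism $Q$ maps $\Aut_w(\cP)$ into $\Diff_w(M)$, and in the charts it is $(v,\eta)\mapsto v$. So $Q$ is smooth, its image is open, and it has the smooth local section $v\mapsto(v,0)$. It is thus a smooth principal bundle over its image, with the kernel as structure group. This is what an extension of Lie groups means.

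If $M$ is compact, the same argument applies with $\Gamma(\cE)$ in place of $\Gamma_w(\cE)$ and with the $C^\infty$-topology on the group. The chart $\xi\mapsto\Psi\circ\xi$ is then defined on an open subset of the locally convex space $\Gamma(\cE)$. Neither the weight nor Proposition \ref{prop:model} is needed, and so no hypothesis on $\fk$ is used.
\end{proof}

Proposition \ref{prop:negative} already shows that $\Aut_w(\cP)$ cannot always be replaced by $\Aut(\cP)$. The next proposition shows this for every structure group, because $Q$ is onto for a trivial bundle.

\begin{proposition}\label{prop:diff}
For $M=\Sigma\times\bS^3$, no Lie group structure on $G=\Diff(M)$ integrates $\cV(M)$.
\end{proposition}

\begin{proof}
We use two known facts. For an open ball $B$, let $\Diff_c(B)_0$ be the group of diffeomorphisms which are isotopic to the identity with compact support.
\begin{itemize}
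\item Every element of $\Diff_c(B)_0$ is a product of two commutators in this group \cite{BIP}.
\item If a compact set is covered by open balls $D_1,\dots,D_b$, then every diffeomorphism which is supported in this set and is sufficiently $C^1$-close to the identity lies in $\Diff_c(D_1)_0\cdots\Diff_c(D_b)_0$ (fragmentation; see \cite[Section 2.1]{Ba}).
\end{itemize}

Suppose that $G$ has a Lie group structure which integrates $\cV(M)$. Put $M_j:=A_j\times\bS^3$ and choose $p_j\in M_j$. The stabiliser of $p_j$ in $G_0$ is closed. It is not open, since not all vector fields vanish at $p_j$. So it is nowhere dense, and by Baire's theorem some $x\in G_0$ moves every $p_j$.

Choose relatively compact balls $B_j\subseteq M_j$ around $p_j$ with $x(B_j)\cap B_j=\emptyset$. Each set $x^{\pm1}(B_j)$ meets only finitely many $M_l$. So there is an infinite $J\subseteq\N$ such that $B:=\bigcup_{j\in J}B_j$ is disjoint from $x(B)$. If $g$ and $g'$ are supported in $B$, then
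\[
[g,g']=\big[[g,x],g'\big]\in G_0 .
\]
By the first fact, $G_0$ contains the full product $\prod_{j\in J}\Diff_c(B_j)_0$.

Cover $\bS^1\times[-1,1]\times\bS^3$ by the interiors $D_1,\dots,D_b$ of finitely many closed discs embedded in $\bS^1\times\R\times\bS^3$. Let $D_{a,j}\subseteq M_j$ be the copies of $D_a$. Each $D_{a,j}$ can be moved into $B_j$ by a diffeomorphism with compact support in $M_j$. Since $G_0$ is normal, it contains $\prod_{j\in J}\Diff_c(D_{a,j})_0$ for each $a$.

Let $S=\SL_2(\C)$ act on $\bS^3=(\C^2\setminus\{0\})/\R_{>0}$. The orbit maps are non-zero on $\pi_3$, because $\SU_2$ acts simply transitively. Choose a real basis $(e_i)$ of $\mathfrak{sl}_2(\C)$ which consists of nilpotent elements, and choose $h_i$ with $[h_i,e_i]=e_i$. Let $f\in\cD^J$, and let $\epsilon_i(f)$ be as in Lemma \ref{lem:spheres}.

Conjugate $\epsilon_i(f)$ by $(m,y)\mapsto(m,\exp(u(m)h_i)\cdot y)$, where $u\in C^\infty(\Sigma)$ is constant on each $A_j$. This multiplies the $f_j$ by arbitrary positive constants. So we can make the conjugate as $C^1$-small on each $M_j$ as we wish. By the second fact it then lies in $G_0$. Hence $\epsilon_i(f)\in G_0$, which contradicts Lemma \ref{lem:spheres}.
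\end{proof}

Theorem \ref{thm:gauge} settles the question for finite-dimensional structure groups, taken over all bundles at once. We have not settled the following.

\begin{problem}
If $K$ violates condition a) of Theorem \ref{thm:gauge}, for which individual bundles does $\Gau(\cP)$ still have a Lie group structure which integrates $\gau(\cP)$? Over a non-compact base, can the extension $\aut(\cP)$ be integrated without a hypothesis on $\fk$?
\end{problem}

\appendix
\section{Appendix: Smooth spaces and fibrewise charts}

We use the differential calculus of Bastiani on Hausdorff locally convex spaces, as in \cite{Wo,GN}. Vector fields carry the negative of the usual bracket, so that the derived action of a left action is a homomorphism.

\begin{definition}\label{def:smooth}
A \emph{smooth space} is a Hausdorff space $A$ together with a class of continuous maps $Z\to A$, called \emph{plots}, where $Z$ ranges over locally convex manifolds. We require that constant maps are plots, that plots are stable under precomposition with smooth maps, and that being a plot is a local condition on $Z$. A \emph{morphism} is a continuous map which takes plots to plots. Subsets and arbitrary products inherit a topology and plots in the evident way.

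A manifold is a smooth space whose plots are its smooth maps, and the morphisms between manifolds are the smooth maps. Conversely, a smooth space which is locally isomorphic to open subsets of a locally convex space is a manifold, and the smooth maps into it are its plots. In particular, a group whose operations are morphisms is a Lie group as soon as one open identity neighbourhood is isomorphic to an open subset of a locally convex space.
\end{definition}

The next lemma is the Eilenberg--Pe\l czy\'nski argument.

\begin{lemma}\label{lem:swindle}
Let $A$, $A'$ and $W$ be smooth spaces with $W\cong W^\N$. If $A\times A'\cong W$, then $A\times W\cong W$. If $A\cong A'\times W$, then $A\times W\cong A$.
\end{lemma}

\begin{proof}
In the first case $A\times W\cong A\times A^\N\times A'^\N\cong A^\N\times A'^\N\cong W$. The second assertion follows from $W\times W\cong W$.
\end{proof}

\begin{remark}\label{rem:calculus}
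We use the following facts. Here $Z$ is a locally convex manifold.
\begin{itemize}
\item A map $Z\to\Gamma(\cE)$ is smooth if and only if the associated map $Z\times M\to\cE$ is smooth (the exponential law \cite{AS}).
\item The implicit function theorem holds for smooth equations in finitely many unknowns with parameters in $Z$ \cite{Gl}. In particular, the inverses of a smooth family of diffeomorphisms of $M$ form a smooth family. Local trivialisations then give the same statement for bundle automorphisms.
\item For a Fr\'echet space $Y$ there is a continuous linear extension operator $\mathfrak E\colon C^\infty((-\infty,0],Y)\to C^\infty(\R,Y)$ \cite{Se,Ha}.
\end{itemize}
\end{remark}

The last lemma uses the rescaling argument familiar from the uniqueness of tubular neighbourhoods \cite[Chapter 4]{Hi}.

\begin{lemma}\label{lem:tube}
Let $K$ act smoothly on a locally convex manifold $L$ with a fixed point $o$. Then there is a fibre-preserving diffeomorphism $\psi$ from an open neighbourhood of the zero section of $P\times_KT_oL$ onto an open subset of $P\times_KL$ which maps $0$ to $o$ in each fibre, with vertical derivative the identity there. If $L$ is diffeomorphic to a locally convex space, then $\psi$ can be chosen as a diffeomorphism between the total spaces.
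\end{lemma}

\begin{proof}
Over a trivialising set, a suitably normalised chart of $L$ provides such a map. The manifold $M$ is covered by $n+1$ trivialising open sets, which need not be connected. So it suffices to patch two such maps $\psi_1,\psi_2$ given over open sets $O_1,O_2$.

Choose a smooth function $\lambda\colon O_1\cup O_2\to[0,1]$ with $\supp\lambda\subseteq O_2$ and $\supp(1-\lambda)\subseteq O_1$. Over $O_1\cap O_2$ put $h:=\psi_1^{-1}\psi_2$. For $v$ in the fibre over $x$ put
\[
h^\lambda(v):=\lambda(x)^{-1}h(\lambda(x)v)\ \text{ if }\lambda(x)\ne0,\qquad h^\lambda(v):=v\ \text{ if }\lambda(x)=0 .
\]
This is defined on the open set where $\lambda(x)v$ lies in the domain of $h$. It is smooth, because the difference quotients of a smooth map extend smoothly by its derivative \cite{BGN}. Its inverse is $(h^{-1})^\lambda$, and its vertical derivative at $0$ is the identity.

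Let $\psi$ be $\psi_1$ off $\supp\lambda$, let it be $\psi_2$ off $\supp(1-\lambda)$, and let it be $\psi_1h^\lambda$ over $O_1\cap O_2$. These three maps agree wherever two of them are defined, and so do their inverses. Thus $\psi$ has the required properties. If $\psi_1$ and $\psi_2$ are diffeomorphisms between total spaces, then so are $h^\lambda$ and $\psi$.
\end{proof}

\begin{thebibliography}{ACMM}
\small
\bibitem[ACMM]{ACMM} M.\,C. Abbati, R. Cirelli, A. Mani\`a and P. Michor, \emph{The Lie group of automorphisms of a principal bundle}, J. Geom. Phys. \textbf{6} (1989), 215--235.
\bibitem[AS]{AS} H. Alzaareer and A. Schmeding, \emph{Differentiable mappings on products with different degrees of differentiability in the two factors}, Expo. Math. \textbf{33} (2015), 184--222.
\bibitem[Ba]{Ba} A. Banyaga, \emph{The Structure of Classical Diffeomorphism Groups}, Kluwer, 1997.
\bibitem[BGN]{BGN} W. Bertram, H. Gl\"ockner and K.-H. Neeb, \emph{Differential calculus over general base fields and rings}, Expo. Math. \textbf{22} (2004), 213--282.
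\bibitem[BP]{BP} C. Bessaga and A. Pe\l czy\'nski, \emph{Selected Topics in Infinite-Dimensional Topology}, PWN, 1975.
\bibitem[BIP]{BIP} D. Burago, S. Ivanov and L. Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, Adv. Stud. Pure Math. \textbf{52} (2008), 221--250.
\bibitem[Gl]{Gl} H. Gl\"ockner, \emph{Implicit functions from topological vector spaces to Banach spaces}, Israel J. Math. \textbf{155} (2006), 205--252.
\bibitem[GN]{GN} H. Gl\"ockner and K.-H. Neeb, \emph{Infinite-Dimensional Lie Groups}, arXiv:2602.12362.
\bibitem[HS]{HS} Z. Han and F. Saluta, \emph{Completeness of the model space does not force regularity for infinite-dimensional Lie groups}, arXiv:2607.28557.
\bibitem[Ha]{Ha} M. Hanusch, \emph{A $\mathcal C^k$-Seeley-extension-theorem for Bastiani's differential calculus}, arXiv:2002.05125.
\bibitem[Hi]{Hi} M.\,W. Hirsch, \emph{Differential Topology}, Springer, 1976.
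\bibitem[Ke]{Ke} A.\,S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem[Ne]{Ne} K.-H. Neeb, \emph{Lie groups of bundle automorphisms and their extensions}, arXiv:0709.1063.
\bibitem[NW]{NW} K.-H. Neeb and F. Wagemann, \emph{Lie group structures on groups of smooth and holomorphic maps on non-compact manifolds}, Geom. Dedicata \textbf{134} (2008), 17--60.
\bibitem[SW]{SW} A. Schmeding and C. Wockel, \emph{The Lie group of bisections of a Lie groupoid}, Ann. Global Anal. Geom. \textbf{48} (2015), 87--123.
\bibitem[Sch]{Sch} J. Sch\"utt, \emph{Symmetry groups of principal bundles over non-compact bases}, arXiv:1310.8538.
\bibitem[Se]{Se} R.\,T. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.
\bibitem[Wa]{Wa} B. Walter, \emph{Weighted diffeomorphism groups of Banach spaces and weighted mapping groups}, Dissertationes Math. \textbf{484} (2012).
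\bibitem[Wo]{Wo} C. Wockel, \emph{Lie group structures on symmetry groups of principal bundles}, J. Funct. Anal. \textbf{251} (2007), 254--288.
\end{thebibliography}
\end{document}
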